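\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Un}{\mathcal U}
\newcommand{\Rep}{\mathfrak{Rep}}
\newcommand{\For}{\mathfrak{For}}
\newcommand{\tp}{\mathbin{\top}}

\begin{document}

\title[Representations of semidirect products]
{Representations of semidirect product\\ multiplicative unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Meyer and Roy that
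identifies the representations of a braided multiplicative unitary with
those of its semidirect product.  The proof uses only the defining
equations, so that both manageability hypotheses in the theorem may be
dropped.  The pentagon equation for the semidirect product and the tensor
structure on the braided representations come out as by-products.  We also
show that the braiding operators involved exist over every multiplicative
unitary.
\end{abstract}

\maketitle

\section{Introduction}

The bosonisation of Radford~\cite{Radford} and Majid~\cite{Majid} replaces a
braided Hopf algebra by an ordinary one with the same representation theory.
Meyer and Roy \cite[Theorem~3.4]{MR} prove a Hilbert space version of this.
A braided multiplicative unitary $F$ over a multiplicative unitary $W$ has a
semidirect product $W^C$.  Their theorem says that $W^C$ is multiplicative,
that an explicit formula defines a fully faithful, strict tensor functor from
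representations of $F$ to representations of $W^C$, and that this functor is
an isomorphism if $W$ and $W^C$ are manageable.  We shall prove all of this
by a few short computations with unitaries.  Our result,
Theorem~\ref{the:main}, is stronger because it gives an isomorphism without
any manageability assumption.

The unitary $W^C$ was introduced in \cite{Roy,MRW-semi}, where its pentagon
equation is checked by a long calculation.  A special case of the comparison
of representations is in~\cite{KMRW}.  The only proof of the full theorem
that we know is the one in~\cite{MR}.  It first makes the braided
representations into a tensor category and then exhibits a regular object in
the sense of Pinzari and Roberts~\cite{PR}, by means of a large commuting
diagram.  This yields the functor.  Surjectivity takes three more tools: the
functors induced by bicharacters~\cite{MRW-hom}, a left absorbing object made
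from contragredient representations, and a cancellation lemma.  The first two
depend on manageability.  We need none of these constructions, and the proofs
below quote no results from the literature.

The main point is to split a representation of $W^C$ into two factors.  Our
model is the classical treatment of Pexider's functional equation.  Let $a$
and $b$ be functions from a group to a unitary group such that $a(g)b(h)$
depends only on $gh$.  Then
\[
  a(g)^{-1}a(gh)=b(hk)b(k)^{-1}.
\]
The left side does not involve $k$ and the right side does not involve $g$.
So both are a function $S(h)$, which describes how $a$ behaves under right
translations and $b$ under left translations.  After a change of variables,
the representation equation for $W^C$ has exactly this shape.  It therefore
gives a unitary $S$ that governs both the left and the right translates of
the given representation.  Comparing the two produces the second factor.  The
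resulting factors are the ones proposed in~\cite{MR}.  What is new is the
direct reason why they exist.  From \cite{PR,MR} we also keep the idea of
viewing the pentagon equation as the representation equation for one
particular object.

The same comparison constructs the braiding operators, and we begin with
this.  These operators are obtained in \cite{MRW-tw} for manageable
multiplicative unitaries and in \cite{BR} under a weaker condition called
goodness; a related extension result with an irreducibility hypothesis is
\cite[Theorem~2.10]{PR}.  We show that no such hypothesis is needed.

\section{Braiding operators over arbitrary multiplicative unitaries}

\begin{notation}
We fix non-zero Hilbert spaces $\HH$ and $\LL$, and we let $\KK$ and $\KK'$
be arbitrary Hilbert spaces.  A single leg numbering is used throughout:
\[
  \text{leg $0$ is $\KK$},\quad \text{leg $0'$ is $\KK'$},\quad
  \text{legs $1,3,5$ are $\HH$},\quad \text{legs $2,4,6$ are $\LL$}.
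\]
The subscripts of an operator list, in order, the positions of its tensor
factors.  Thus $V_{32}$ for $V\in\Un(\HH\otimes\LL)$ acts on the copy of
$\HH$ in position~$3$ and the copy of $\LL$ in position~$2$.  Equations
remain true when legs are renamed, and operators on disjoint sets of legs
commute.
\end{notation}

An operator acts trivially on a leg if and only if it commutes with all
operators on that leg.  So if the two sides of an equation act trivially on
different legs, then their common value acts trivially on all these legs.  We
call this familiar argument \emph{separation of legs}.

Let $W\in\Un(\HH\otimes\HH)$ be a multiplicative unitary~\cite{BS}, that is,
\begin{equation}\label{eq:W}
  W_{35}W_{13}W_{35}^*=W_{13}W_{15}.
\end{equation}
A (right) \emph{representation} of $W$ on $\KK$ is a unitary
$S\in\Un(\KK\otimes\HH)$ with
\begin{equation}\label{eq:S}
  W_{13}S_{01}W_{13}^*=S_{01}S_{03}.
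\end{equation}
A bounded operator $a\colon\KK\to\KK'$ \emph{intertwines} $S$ and $S'$ if
$(a\otimes1)S=S'(a\otimes1)$.  The tensor product
$S\tp S'\coloneqq S_{01}S'_{0'1}$ is again a representation because $S_{03}$
commutes with $S'_{0'1}$.  This gives a tensor category $\Rep(W)$, with a
forgetful functor $\For$ to Hilbert spaces.

\begin{definition}
A \emph{Yetter--Drinfeld structure} on $\LL$ consists of unitaries
$U\in\Un(\LL\otimes\HH)$ and $V\in\Un(\HH\otimes\LL)$ with
\begin{align}
  W_{35}U_{23}W_{35}^*&=U_{23}U_{25},\label{eq:U}\\
  V_{34}W_{13}V_{34}^*&=W_{13}V_{14},\label{eq:V}\\
  U_{23}W_{13}V_{12}&=V_{12}W_{13}U_{23}.\label{eq:YD}
\end{align}
\end{definition}

The first two equations say that $U$ is a right and $V$ a left representation
of $W$.  Our $V$ is called $\hat{\mathbb V}$ in \cite{MR,MRW-semi}.  We fix
$U$ and $V$ from now on.

\begin{lemma}\label{lem:split}
Let $B\in\Un(\KK\otimes\HH\otimes\LL)$ and $S\in\Un(\KK\otimes\HH)$ satisfy
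\begin{align}
  W_{13}B_{012}W_{13}^*&=S_{01}B_{032},\label{eq:left}\\
  U_{23}W_{13}B_{012}W_{13}^*U_{23}^*&=B_{012}S_{03}.\label{eq:right}
\end{align}
Then $S$ is a representation of $W$, and $B_{012}=S_{01}X_{02}$ for a unitary
$X\in\Un(\KK\otimes\LL)$ with
\begin{equation}\label{eq:X}
  X_{02}S_{03}U_{23}=U_{23}S_{03}X_{02}.
\end{equation}
\end{lemma}

\begin{proof}
We substitute \eqref{eq:left} into \eqref{eq:right} and rearrange:
\[
  S_{01}^*B_{012}=U_{23}B_{032}U_{23}^*S_{03}^*.
\]
The left side is trivial on leg~$3$ and the right side on leg~$1$.  So both
are equal to $X_{02}$ for a unitary $X$.  Now $B_{032}=S_{03}X_{02}$, and the
displayed equation becomes \eqref{eq:X}.  Since $X_{02}$ commutes with
$W_{13}$, it cancels from \eqref{eq:left}, which leaves \eqref{eq:S}.
\end{proof}

\begin{proposition}\label{pro:braiding}
For each representation $S$ of $W$ on $\KK$, there is a unique
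$Z^S\in\Un(\KK\otimes\LL)$ with $Z^S_{02}=V_{12}S_{01}^*V_{12}^*S_{01}$.  It
satisfies
\begin{equation}\label{eq:Zequiv}
  Z^S_{02}U_{23}S_{03}=S_{03}U_{23}Z^S_{02}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B_{012}\coloneqq V_{12}S_{01}V_{12}^*$.  By \eqref{eq:V}, we have
$W_{13}V_{12}=V_{32}W_{13}V_{32}^*$.  Since $V_{32}$ commutes with $S_{01}$,
\[
  W_{13}B_{012}W_{13}^*=V_{32}W_{13}S_{01}W_{13}^*V_{32}^*
  =V_{32}S_{01}S_{03}V_{32}^*=S_{01}B_{032}.
\]
Since $U_{23}$ commutes with $S_{01}$ as well, \eqref{eq:YD} gives
\[
  U_{23}W_{13}B_{012}W_{13}^*U_{23}^*=V_{12}W_{13}S_{01}W_{13}^*V_{12}^*
  =V_{12}S_{01}S_{03}V_{12}^*=B_{012}S_{03}.
\]
Thus Lemma~\ref{lem:split} applies, and we take $Z^S\coloneqq X^*$.
\end{proof}

We shall use the definition of $Z^S$ in the two forms
\begin{equation}\label{eq:Z}
  V_{12}S_{01}V_{12}^*=S_{01}(Z^S_{02})^*,\qquad
  V_{12}^*S_{01}=S_{01}V_{12}^*Z^S_{02}.
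\end{equation}
The case $S=U$ is abbreviated to $Z\coloneqq Z^U\in\Un(\LL\otimes\LL)$, so
that
\begin{equation}\label{eq:ZU}
  V_{34}U_{23}V_{34}^*=U_{23}Z_{24}^*.
\end{equation}
The \emph{braiding operator} $\LL\otimes\KK\to\KK\otimes\LL$ is $Z^S\Sigma$,
where $\Sigma$ is the flip.  In the following definitions from
\cite{MRW-semi,MR}, we have written out the braidings in this way and
absorbed the flips into the leg numbers.

\section{Representations of the semidirect product}

\begin{definition}
The quadruple $(W,U,V,F)$ with $F\in\Un(\LL\otimes\LL)$ is a \emph{braided
multiplicative unitary} if, besides \eqref{eq:W} and
\eqref{eq:U}--\eqref{eq:YD},
\begin{align}
  U_{23}U_{43}F_{24}&=F_{24}U_{23}U_{43},\label{eq:FU}\\
  V_{14}V_{12}F_{24}&=F_{24}V_{14}V_{12},\label{eq:FV}\\
  F_{46}F_{24}F_{46}^*&=F_{24}Z_{46}F_{26}Z_{46}^*.\label{eq:F}
\end{align}
Its \emph{semidirect product} is
\[
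  W^C\coloneqq W_{13}U_{23}V_{34}^*F_{24}V_{34}
  \in\Un(\HH\otimes\LL\otimes\HH\otimes\LL).
\]
\end{definition}

We fix such a quadruple.  A \emph{pair} $(S,T)$ on $\KK$ shall mean a
representation $S$ of $W$ on $\KK$ together with an arbitrary unitary
$T\in\Un(\KK\otimes\LL)$.

\begin{definition}
A pair $(S,T)$ is \emph{equivariant} if
\begin{equation}\label{eq:Tequiv}
  T_{02}S_{03}U_{23}=S_{03}U_{23}T_{02}.
\end{equation}
It is a \emph{braided representation} if it is equivariant and
\begin{equation}\label{eq:T}
  F_{24}T_{02}F_{24}^*=T_{02}Z_{24}T_{04}Z_{24}^*.
\end{equation}
An \emph{intertwiner} $(S,T)\to(S',T')$ is a bounded operator $\KK\to\KK'$
that intertwines $S$ with $S'$ and $T$ with $T'$.  The \emph{tensor product}
of two pairs is the pair
\[
  (S,T)\tp(S',T')\coloneqq
  \bigl(S_{01}S'_{0'1},\ Z^{S'}_{0'2}T_{02}(Z^{S'}_{0'2})^*T'_{0'2}\bigr)
\]
on $\KK\otimes\KK'$.  Let $\Rep(W,U,V,F)$ be the category of braided
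representations and their intertwiners.
\end{definition}

We do not check now that $\tp$ is associative and preserves braided
representations.  Both facts will follow from the theorem.  For any pair, we
put
\begin{equation}\label{eq:Phi}
  \Phi(S,T)\coloneqq S_{01}V_{12}^*T_{02}V_{12}
  \in\Un(\KK\otimes\HH\otimes\LL).
\end{equation}
This is the formula in \cite[Theorem~3.4]{MR}.  The factor
$V_{12}^*T_{02}V_{12}$ is also written $T\tp1_{\HH}$ there, which is
justified because $Z^W=V^*$ by \eqref{eq:V}.

\begin{lemma}\label{lem:formal}
Let $(S,T)$ and $(S',T')$ be pairs with images $A$ and $A'$ under $\Phi$.  An
operator intertwines the two pairs if and only if it intertwines $A$ and
$A'$.  In particular, $\Phi$ is injective on pairs.  Furthermore,
\[
  \Phi\bigl((S,T)\tp(S',T')\bigr)=A_{012}A'_{0'12}.
\]
\end{lemma}

\begin{proof}
Let $B_{012}\coloneqq V_{12}A_{012}V_{12}^*$.  This equals
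$S_{01}(Z^S_{02})^*T_{02}$ by \eqref{eq:Z}.  Hence \eqref{eq:S} and
\eqref{eq:Phi} give
\[
  S_{01}=W_{13}B_{012}W_{13}^*B_{032}^*,\qquad
  T_{02}=V_{12}S_{01}^*A_{012}V_{12}^*.
\]
So $S$ and $T$ are given by fixed words in $A$, $A^*$ and unitaries that do
not involve leg~$0$.  Conversely, $A$ is such a word in $S$ and $T$.  An
intertwiner between two unitaries also intertwines their adjoints.  This
proves the first claim, and the identity operator gives injectivity.
Finally, the two equations in \eqref{eq:Z} for $S'$ imply
\begin{align*}
  A_{012}A'_{0'12}
  &=S_{01}V_{12}^*T_{02}\,(V_{12}S'_{0'1}V_{12}^*)\,T'_{0'2}V_{12}\\
  &=S_{01}\,(V_{12}^*S'_{0'1})\,T_{02}(Z^{S'}_{0'2})^*T'_{0'2}V_{12}\\
  &=S_{01}S'_{0'1}V_{12}^*\,Z^{S'}_{0'2}T_{02}(Z^{S'}_{0'2})^*T'_{0'2}\,V_{12}.
  \qedhere
\end{align*}
\end{proof}

It remains to study the representation equation for $W^C$,
\begin{equation}\label{eq:A}
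  W^C_{1234}A_{012}(W^C_{1234})^*=A_{012}A_{034},
  \qquad A\in\Un(\KK\otimes\HH\otimes\LL).
\end{equation}
It makes sense before we know that $W^C$ is multiplicative.  We need one
identity, which moves the factor $W_{13}$ in $W^C$ to the other end.

\begin{lemma}\label{lem:move}
$V_{12}W^CV_{12}^*=U_{23}V_{34}^*F_{24}V_{34}W_{13}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:YD}, \eqref{eq:V}, \eqref{eq:FV} and \eqref{eq:V}, in this
order:
\begin{align*}
  V_{12}W^C
  &=U_{23}W_{13}V_{34}^*V_{12}F_{24}V_{34}
   =U_{23}V_{34}^*W_{13}V_{14}V_{12}F_{24}V_{34}\\
  &=U_{23}V_{34}^*F_{24}W_{13}V_{14}V_{34}V_{12}
   =U_{23}V_{34}^*F_{24}V_{34}W_{13}V_{12}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pro:equivalent}
Let $(S,T)$ be an equivariant pair.  Then $A\coloneqq\Phi(S,T)$ satisfies
\eqref{eq:A} if and only if $T$ satisfies \eqref{eq:T}.
\end{proposition}

\begin{proof}
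Among the factors of $W^C$, only $W_{13}$ shares a leg with $S_{01}$.  So
conjugation by $W^C$ maps $S_{01}$ to $S_{01}S_{03}$.  Its effect on
$V_{12}^*T_{02}V_{12}$ may be read off from Lemma~\ref{lem:move} because
$V_{34}W_{13}$ commutes with $T_{02}$.  Together, this gives
\[
  W^CA_{012}(W^C)^*
  =S_{01}V_{12}^*S_{03}U_{23}V_{34}^*\,
   \bigl[F_{24}T_{02}F_{24}^*\bigr]\,V_{34}U_{23}^*V_{12}.
\]
For the other side of \eqref{eq:A}, we move $V_{12}$ past $A_{034}$, then use
\eqref{eq:Tequiv}, and then use \eqref{eq:ZU} in the form
$V_{34}U_{23}=U_{23}Z_{24}^*V_{34}$:
\begin{align*}
  A_{012}A_{034}
  &=S_{01}V_{12}^*T_{02}S_{03}V_{34}^*T_{04}V_{34}V_{12}\\
  &=S_{01}V_{12}^*S_{03}U_{23}T_{02}\,
    (U_{23}^*V_{34}^*T_{04}V_{34}U_{23})\,U_{23}^*V_{12}\\
  &=S_{01}V_{12}^*S_{03}U_{23}V_{34}^*\,
    \bigl[T_{02}Z_{24}T_{04}Z_{24}^*\bigr]\,V_{34}U_{23}^*V_{12}.
\end{align*}
The unitaries outside the square brackets are the same in both results, and
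the brackets contain the two sides of \eqref{eq:T}.
\end{proof}

The next proof is the operator form of the Pexider argument in the
introduction.

\begin{proposition}\label{pro:factor}
Every unitary solution $A$ of \eqref{eq:A} is of the form $\Phi(S,T)$ for an
equivariant pair $(S,T)$.
\end{proposition}

\begin{proof}
Let $B_{012}\coloneqq V_{12}A_{012}V_{12}^*$ and
$M_{1234}\coloneqq V_{12}V_{34}W^CV_{34}^*V_{12}^*$.  Then \eqref{eq:A}
becomes
\begin{equation}\label{eq:B}
  M_{1234}B_{012}M_{1234}^*=B_{012}B_{034}.
\end{equation}
Lemma~\ref{lem:move}, \eqref{eq:ZU} and \eqref{eq:V} show that
\[
  M_{1234}=(V_{34}U_{23}V_{34}^*)F_{24}(V_{34}W_{13}V_{34}^*)
  =R_{123}\,Z_{24}^*F_{24}V_{14},
  \qquad R_{123}\coloneqq U_{23}W_{13}.
\]
Here leg~$3$ occurs only in $R_{123}$, and
$W_{35}R_{123}W_{35}^*=R_{123}R_{125}$ by \eqref{eq:W} and \eqref{eq:U}.
Therefore, $W_{35}M_{1234}W_{35}^*=R_{123}M_{1254}$.  We conjugate
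\eqref{eq:B} by $W_{35}$ and then use \eqref{eq:B} with leg~$3$ renamed
to~$5$:
\[
  B_{012}W_{35}B_{034}W_{35}^*
  =R_{123}M_{1254}B_{012}M_{1254}^*R_{123}^*
  =R_{123}B_{012}R_{123}^*B_{054}.
\]
Equivalently,
\[
  W_{35}B_{034}W_{35}^*B_{054}^*=B_{012}^*R_{123}B_{012}R_{123}^*.
\]
The left side is trivial on legs $1,2$ and the right side on legs $4,5$.  By
separation of legs, both are equal to $S_{03}$ for some
$S\in\Un(\KK\otimes\HH)$.  For the left side, this is \eqref{eq:left} with
the legs $1,2,3$ renamed to $3,4,5$.  For the right side, it is
\eqref{eq:right}.

By Lemma~\ref{lem:split}, $S$ is a representation of $W$ and
$B_{012}=S_{01}X_{02}$ with $X$ as in \eqref{eq:X}.  Let
$T\coloneqq Z^SX$.  The pair $(S,T)$ is equivariant by \eqref{eq:X} and
\eqref{eq:Zequiv}.  And \eqref{eq:Z} gives
\[
  A_{012}=V_{12}^*S_{01}X_{02}V_{12}=S_{01}V_{12}^*T_{02}V_{12}.\qedhere
\]
\end{proof}

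\begin{theorem}\label{the:main}
Let $(W,U,V,F)$ be any braided multiplicative unitary.  Then $W^C$ is a
multiplicative unitary, and $\Rep(W,U,V,F)$ is a tensor category for $\tp$.
The formula \eqref{eq:Phi} and the identity map on intertwiners define a
strict tensor functor
\[
  \Phi\colon\Rep(W,U,V,F)\to\Rep(W^C)
\]
with $\For\circ\Phi=\For$.  This functor is fully faithful and bijective on
objects, that is, it is an isomorphism of tensor categories.
\end{theorem}

\begin{proof}
The pair $(W\tp U,\,1_{\HH}\otimes F)$ on $\KK=\HH\otimes\LL$ is a braided
representation: for this pair, \eqref{eq:Tequiv} reduces to \eqref{eq:FU} and
\eqref{eq:T} to \eqref{eq:F}.  Its image under $\Phi$ is $W^C$.  So
$A=W^C$ satisfies \eqref{eq:A} by Proposition~\ref{pro:equivalent}.  This is
the pentagon equation for $W^C$.

Propositions \ref{pro:equivalent} and~\ref{pro:factor} show that $\Phi$ maps
the braided representations on any Hilbert space $\KK$ onto the
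representations of $W^C$ on $\KK$.  By Lemma~\ref{lem:formal}, it is
injective and preserves the spaces of intertwiners.  Hence it is an
isomorphism of categories with $\For\circ\Phi=\For$.

Let $x$ and $y$ be braided representations.  By Lemma~\ref{lem:formal}, the
pair $x\tp y$ is mapped to $\Phi(x)\tp\Phi(y)$.  This representation of $W^C$
is also the image of a braided representation.  Since $\Phi$ is injective on
all pairs, $x\tp y$ is that braided representation.  Thus $\tp$ is the tensor
product of $\Rep(W^C)$, transported along $\Phi$.  In particular, it is
functorial and associative, its unit is the pair $(1,1)$ on $\mathbb C$, and
$\Phi$ is a strict tensor functor.
\end{proof}

The projection on the semidirect product, found in \cite{MRW-semi} and
derived again in \cite[Proposition~3.5]{MR}, now needs no further
computation.

\begin{corollary}
Let $P\coloneqq W_{13}U_{23}\in\Un(\HH\otimes\LL\otimes\HH\otimes\LL)$, and
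label three copies of $\HH\otimes\LL$ by $a,b,c$.  Then
\[
  W^C_{bc}P_{ab}=P_{ab}P_{ac}W^C_{bc},\qquad
  P_{bc}W^C_{ab}=W^C_{ab}P_{ac}P_{bc},\qquad
  P_{bc}P_{ab}=P_{ab}P_{ac}P_{bc}.
\]
\end{corollary}

\begin{proof}
The pair $(W\tp U,1)$ is a braided representation with image $P$.  So $P$ is
a representation of $W^C$, which is the first equation.  For any braided
representation $(S,T)$ with image $A$, the proof of
Proposition~\ref{pro:factor} and the injectivity of $\Phi$ show that
$B=V_{12}AV_{12}^*$ satisfies \eqref{eq:right}.  By \eqref{eq:YD}, this means
\[
  W_{13}U_{23}A_{012}=A_{012}S_{03}W_{13}U_{23}.
\]
The cases $A=W^C$ and $A=P$ both have $S=W\tp U$ and give the other two
equations.
\end{proof}

\begin{thebibliography}{11}

\bibitem{BS}
S.~Baaj and G.~Skandalis,
\emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de
$\mathrm C^*$-alg\`ebres},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

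\bibitem{BR}
D.~B\"ucher and S.~Roy,
\emph{Regularity for braided multiplicative unitaries},
arXiv:1411.4611.

\bibitem{KMRW}
P.~Kasprzak, R.~Meyer, S.~Roy and S.~L. Woronowicz,
\emph{Braided quantum $\mathrm{SU}(2)$ groups},
J. Noncommut. Geom. \textbf{10} (2016); arXiv:1411.3218.

\bibitem{Majid}
S.~Majid,
\emph{Cross products by braided groups and bosonization},
J. Algebra \textbf{163} (1994), 165--190.

\bibitem{MR}
R.~Meyer and S.~Roy,
\emph{Braided multiplicative unitaries as regular objects},
arXiv:1701.00020.

\bibitem{MRW-hom}
R.~Meyer, S.~Roy and S.~L. Woronowicz,
\emph{Homomorphisms of quantum groups},
M\"unster J. Math. \textbf{5} (2012), 1--24; arXiv:1011.4284.

\bibitem{MRW-tw}
R.~Meyer, S.~Roy and S.~L. Woronowicz,
\emph{Quantum group-twisted tensor products of $\mathrm C^*$-algebras.~II},
J. Noncommut. Geom. \textbf{10} (2016), 859--888.

\bibitem{MRW-semi}
R.~Meyer, S.~Roy and S.~L. Woronowicz,
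\emph{Semidirect products of $\mathrm C^*$-quantum groups: multiplicative
unitaries approach},
Comm. Math. Phys. \textbf{351} (2017), 249--282; arXiv:1603.02643.

\bibitem{PR}
C.~Pinzari and J.~E. Roberts,
\emph{Regular objects, multiplicative unitaries and conjugation},
Internat. J. Math. \textbf{13} (2002); arXiv:math/0203051.

\bibitem{Radford}
D.~E. Radford,
\emph{The structure of Hopf algebras with a projection},
J. Algebra \textbf{92} (1985), 322--347.

\bibitem{Roy}
S.~Roy,
\emph{$\mathrm C^*$-quantum groups with projection},
Ph.D. thesis, Georg-August-Universit\"at G\"ottingen, 2013.

\end{thebibliography}

\end{document}
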